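\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\noindent{\Large\bf Existence and limiting speeds of supershear ruptures\\[4pt]
in a dynamic slip-weakening interface model}

\vspace{24pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\noindent{\bf Abstract.}
We consider two elastic half-planes under a uniform shear prestress, in contact along an interface with slip-weakening friction. Computations going back to Andrews (1976) indicate that a rupture can then outrun the shear waves. We prove this for the non-linear initial value problem, with no ansatz on the solution. Given any speed $c$ below the pressure wave speed $c_p$, if the stress ratio $S$ is smaller than an explicit constant, then every large enough nucleation patch produces a rupture which spreads at speed at least $c$ for all large times. This holds for Poisson ratios in $[0.15,0.5)$. We then justify Burridge's criterion: if $S$ is below his critical value (about $1.77$ for a Poisson solid), the only positive limiting speed that a solution can have is $c_p$.\par}

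\section{Introduction}

The speed at which a shear rupture runs along a weak plane is a basic question in the mechanics of fracture and of earthquakes. The energy balance at a sharp tip suggests that the Rayleigh speed $c_R$ cannot be crossed \cite{Freund}. Nevertheless, ruptures faster than the shear wave speed $c_s>c_R$, called \emph{supershear}, are observed both in the laboratory \cite{RSC,XRK} and on natural faults \cite{BV}.

The accepted explanation is due to Burridge and Andrews. Burridge \cite{Burridge} studied self-similar cracks with friction and without cohesion. He found that a crack running at speed $c_R$ is preceded by a peak of stress travelling at speed $c_s$. If static friction cannot sustain this peak, the admissible self-similar crack runs instead at the pressure wave speed $c_p$. Andrews \cite{Andrews76,Andrews85} solved numerically the initial value problem for the slip-weakening law of \cite{Ida,PR} and saw the front become supershear; see also \cite{DasAki}. Among the many later contributions we recall \cite{BCF,Broberg} for steady fronts, \cite{Dunham} for three dimensions, \cite{KSCF} for an approximate equation of motion, and \cite{PBB} for rate-dependent friction.

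\medskip
The model reads as follows. Two identical isotropic half-planes, in plane strain, carry a uniform shear stress $\tau_0$. By symmetry it is enough to consider the upper one, $\Omega=\{(x,y):y>0\}$. The displacement $u$, measured from the prestressed state, starts from rest and solves
\begin{subequations}\label{e.strong}
\begin{equation}
 \ddot u=\operatorname{div}\sigma(u)\ \text{ in }\Omega,\qquad
 \sigma_{22}(u)=0,\quad \sigma_{12}(u)=\tau-\tau_0\ \text{ on }\{y=0\}.
\end{equation}
The trace $w$ of $u_1$ is half of the relative slip. It is related to the shear traction $\tau$ by
\begin{equation}\label{e.law}
 |\tau|\le f(\xi),\qquad \tau\dot w=f(\xi)|\dot w|,\qquad \dot\xi=|\dot w| .
\end{equation}
\end{subequations}
The strength $f$ decreases from a peak value $\tau_p>\tau_0$, at $\xi=0$, to a residual value $\tau_r<\tau_0$, reached at $\xi=\xi_c$. Initially the interface is fully weakened on a patch $(-L,L)$ and intact elsewhere. The relevant parameter is the ratio
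$$
 S=\frac{\tau_p-\tau_0}{\tau_0-\tau_r},
$$
and the quantity of interest is the \emph{rupture time} $T(x)$, at which $\xi(\cdot,x)$ reaches $\xi_c$.

Our main results, Theorems \ref{t.super} and \ref{t.speed}, hold for every weak solution. The first one gives, for each $c<c_p$, an explicit constant $S_*(c)>0$ such that
$$
 \frac{|x|-L}{c_p}\le T(x)\le\frac{|x|-L}{c}\qquad\text{for large $|x|$,}
$$
provided that $S<S_*(c)$ and that $L$ is large. It also shows that, for small $S$, a rupture which spreads at least at a given positive speed is in fact supershear, whatever the value of $L$. The second one concerns the speeds that a solution can approach, even along a sequence of scales. They never lie in $(0,c_R)$ or in $(c_s,c_p)$, and $c_p$ is the only positive one allowed when $S$ is below Burridge's constant $S_B$.

The difficulty is that in-plane elastodynamics has no comparison principle: the Green function of the half-plane changes sign and has a pole at the Rayleigh front. We recover positivity in two ways. First, we show that the Green function becomes non-negative after two integrations in time. Since weakening is irreversible, the slip at a point which has not yet ruptured has been small during its whole past. Hence nothing is lost by integrating in time, and we can use barriers. Second, after averaging over scales, the traction is the boundary value of a harmonic function of the complex velocity. This function satisfies an oblique derivative condition ahead of the front, and Hopf's lemma allows us to compare it with Burridge's solution.

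Finally, let us compare with what was known. The works quoted above prescribe the form of the solution (self-similar or steady) or rely on approximations and simulations. For the initial value problem, the rigorous results we know of concern existence, see \cite{DL,INW} for friction and \cite{DMLT} for Griffith cracks, and give no lower bound on the speed. To our knowledge, no solution of \eqref{e.strong} had been proved to be supershear. The constant $S_B$ and the profile which defines it are those of \cite{Burridge}. What is new is that they constrain arbitrary solutions, which may stick again, slip backwards, or consist of many cracks. We do not prove that a limiting speed exists, so that for $S_*(c_s)\le S<S_B$ our conclusion is conditional on this.

\tableofcontents

\section{Setting and preliminaries}

\subsection{Geometry and spaces}

We choose units in which the density, the shear modulus and the stress drop $\tau_0-\tau_r$ equal $1$. Then $c_s=1$ and $S=\tau_p-\tau_0$. Given the Poisson ratio $\nu\in(0,\frac12)$, we set
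$$
 \kappa^2=\frac1{c_p^2}=\frac{1-2\nu}{2(1-\nu)}\in(0,\tfrac12),\qquad
 \sigma(u)=\nabla u+\nabla u^T+(c_p^2-2)(\operatorname{div}u)I .
$$
Let $\U=H^1(\Omega;\R^2)$ and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Omega;\R^2)$. We identify $\partial\Omega$ with $\R$, and $w$ always denotes the trace of $u_1$.

\subsection{Energies}

We write $a(u,\phi)=\int_\Omega\sigma(u):\nabla\phi$. The sum of the kinetic and elastic energies is
$$
 \E(u;t)=\tfrac12\|\dot u(t)\|_{L^2}^2+\tfrac12a(u(t),u(t)).
$$
On the strength we assume that
\begin{itemize}
\item[{\it (H1)}] $f:[0,+\infty]\to\R$ is Lipschitz and non-increasing, $f(0)=\tau_p$, and $f(\xi)=\tau_r$ for $\xi\ge\xi_c$, where $0<\tau_r<\tau_0<\tau_p$.
\end{itemize}
The density of dissipated energy is $F(\xi)=\int_0^\xi f$. In Theorem \ref{t.super} we will also need
\begin{itemize}
\item[{\it (H2)}] $\nu(1-\nu)\ge\frac18$.
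\end{itemize}
This is true for $0.15\le\nu<0.5$.

\subsection{The linear problem}\label{s.linear}

Given a load $q=q(t,x)$, which will be $\tau_0-\tau$, we consider $u\in L^\infty_{loc}([0,\infty);\U)$, with $\dot u\in L^\infty_{loc}([0,\infty);L^2)$, such that
\begin{equation}\label{e.lin}
 \tfrac{d}{dt}\langle\dot u,\phi\rangle+a(u,\phi)=\int_\R q\,\phi_1\,dx\quad\text{for every }\phi\in\U,\qquad u(0)=\dot u(0)=0 .
\end{equation}
There is at most one such $u$, and $(u,\dot u)$ is weakly continuous in $\U\times L^2$.

\begin{definition}
Let $L\ge0$. A pair $(u,q)$ is $L$-admissible if $q$ is bounded, \eqref{e.lin} holds,
\begin{gather}
 \text{$u(t)$ and $q(t)$ vanish at distance larger than $c_pt$ from $[-L,L]\times\{0\}$,}\label{e.cone}\\
 \E(u;t)\le\int_\R w(t)\,dx\quad\text{for every }t\ge0.\label{e.en}
\end{gather}
\end{definition}

By \eqref{e.cone} and Korn's inequality in the half-plane,
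\begin{equation}\label{e.trace}
 \int_\R|w(t)|\,dx\le\int_\Omega|\nabla u(t)|\le C(L+t)\,\E(u;t)^{1/2}.
\end{equation}
Thus admissible pairs satisfy $\E(u;t)\le C(L+t)^2$.

\begin{remark}\label{r.comp}
Let $(u_n,q_n)$ be $L_n$-admissible, with $L_n\to L$ and $q_n$ uniformly bounded. By the above estimate, the equation, and the Ascoli--Arzel\`a theorem, along a subsequence $q_n\to q$ weakly* in $L^\infty$ and $(u_n(t),\dot u_n(t))\to(u(t),\dot u(t))$ weakly in $\U\times L^2$ for every $t$. By compactness of the trace, $w_n\to w$ in $C([0,t];L^2(\R))$ for every $t$. The limit is $L$-admissible.
\end{remark}

We will use three classical facts.

\smallskip\noindent
{\it The Rayleigh function} \cite{Achenbach,Freund}. The function
$$
 R(p)=(1-2p)^2+4p\sqrt{\kappa^2-p}\,\sqrt{1-p}
$$
is holomorphic in $\mathbb C\setminus[\kappa^2,1]$ and its boundary values on the cut do not vanish. Its only zero is simple and lies at $p_R=\zeta_R^2$, where $\zeta_R=1/c_R>1$. Moreover $R>0$ in $(1,p_R)$ and $R<0$ in $(p_R,\infty)$.

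\smallskip\noindent
{\it Lamb's formula} \cite{Lamb,Achenbach}. For $s>0$ and $\lambda\in i\R$ let $\hat q(s,\lambda)=\int_0^\infty\!\int_\R e^{-s(t-\lambda x)}q\,dx\,dt$. For an admissible pair, solving the transformed equations gives
\begin{equation}\label{e.lamb}
 \hat w(s,\lambda)=\frac{N(\lambda)}{s}\,\hat q(s,\lambda),\qquad N(\lambda)=\frac{\sqrt{1-\lambda^2}}{R(\lambda^2)} .
\end{equation}
The function $N$ is even, holomorphic and non-zero outside $\{\lambda\in\R:|\lambda|\ge\kappa\}$, and $|N(\lambda)|$ is of order $1/|\lambda|$ at infinity.

\smallskip\noindent
{\it The sub-Rayleigh self-similar crack} \cite{Kostrov}, \cite[Chapters 5 and 6]{Freund}. For $0<c<c_R$ there is a finite energy solution $(u_c,q_c)$ of \eqref{e.lin}, satisfying \eqref{e.cone} with $L=0$, such that $u_c$ is homogeneous of degree one and
\begin{equation}\label{e.kostrov}
 w_c=A_c\,(c^2t^2-x^2)_+^{1/2}\ \text{ with }A_c>0,\qquad q_c=1\ \text{ for }|x|<ct .
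\end{equation}
The load $q_c$ is unbounded, with inverse square root singularities ahead of the tips. The energy flux into the tips is positive, so that $u_c$ satisfies \eqref{e.en}.

\subsection{The kernel and the critical ratios}

For $\zeta\ge0$ let $g(\zeta)=\Im N(\zeta+i0)$. Then $g=0$ in $[0,\kappa]$ and, writing $p=\zeta^2$,
\begin{equation}\label{e.g}
 g(\zeta)=
 \begin{cases}
 \dfrac{4p(1-p)\sqrt{p-\kappa^2}}{(2p-1)^4+16p^2(p-\kappa^2)(1-p)} & \kappa<\zeta<1,\\[12pt]
 \dfrac{\sqrt{p-1}}{4p\sqrt{p-\kappa^2}\sqrt{p-1}-(2p-1)^2} & \zeta>1 .
 \end{cases}
\end{equation}
Note that $g$ is negative in $(1,\zeta_R)$ and has a simple pole at $\zeta_R$, with residue $k_R>0$. For $t>0$ and $x\neq0$ we define
$$
 \gamma(\zeta)=\pv\int_0^\zeta(\zeta-\zeta')\,g(\zeta')\,d\zeta',\qquad
 G(t,x)=\frac{|x|}{\pi}\,\gamma\Big(\frac t{|x|}\Big).
$$
The function $\gamma$ is continuous and $\gamma(\zeta)=O(\zeta\log\zeta)$ at infinity. Hence $G$ is integrable on each strip $(0,t)\times\R$. It is even in $x$, homogeneous of degree one, and vanishes for $|x|\ge c_pt$. We will see in Proposition \ref{p.pos} that, under {\it (H2)}, $G>0$ for $|x|<c_pt$.

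Let $D(v,b)=\{(t,x):0<t<1,\ -b-vt<x<vt\}$. For $0\le v<c_p$ and $b\ge0$ we set
\begin{gather*}
 I^+(v,b)=\iint_{D(v,b)}G(1-t,v-x)\,dx\,dt,\\
 I^-(v,b)=\iint_{D(c_p,b)\setminus D(v,b)}G(1-t,v-x)\,dx\,dt,\qquad \Theta=I^+/I^- .
\end{gather*}
Both integrals are independent of $b$ for $b\ge c_p$. Under {\it (H2)} the function $\Theta$ is continuous, and it is positive except at $(0,0)$. Therefore, for $0<c<c_p$,
\begin{equation}\label{e.Sstar}
 S_*(c)=\min_{\Gamma_c}\Theta,\qquad \Gamma_c=\big([0,c]\times\{c_p\}\big)\cup\big(\{c\}\times[0,c_p]\big),
\end{equation}
is positive and continuous in $c$. Finally, Burridge's constant can be written as $S_B=J^+/J^-$, where
\begin{equation}\label{e.SB}
\begin{aligned}
 J^+&=\int_1^{c_p}\frac{4\sqrt{1-\kappa^2v^2}}{v^2\,(v^2-c_R^2)^{3/2}}\,dv,\\
 J^-&=\int_0^\infty\Big(\frac{(2+y^2)^2}{\sqrt{1+y^2}}-4\sqrt{1+\kappa^2y^2}\Big)\frac{dy}{y^2\,(y^2+c_R^2)^{3/2}} .
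\end{aligned}
\end{equation}

\begin{remark}
For $\nu=\frac14$ the constant $S_B$ has the familiar value, close to $1.77$, and a rough quadrature gives $S_*(1)\approx0.18$. These figures only indicate the size of the constants and play no role in the proofs.
\end{remark}

\section{Main results}

\subsection{Weak solutions}

Fix $L>0$ and let $\xi_0=\xi_c1_{(-L,L)}$. Given $w\in C([0,\infty);L^2(\R))$ with $w(0)=0$, the accumulated slip and the rupture time are
$$
 \xi(t,x)=\xi_0(x)+\sup\sum_{i=1}^k|w(t_i,x)-w(t_{i-1},x)|,\qquad T(x)=\inf\{t\ge0:\xi(t,x)\ge\xi_c\}.
$$
The supremum runs over the rational times $0=t_0<\dots<t_k\le t$, and $\inf\emptyset=+\infty$.

\begin{definition}\label{d.weak}
A pair $(u,\tau)$ is a weak solution if \eqref{e.lin} and \eqref{e.cone} hold with $q=\tau_0-\tau$, if $|\tau|\le f(\xi)$ a.e., and if for every $t\ge0$
\begin{equation}\label{e.edi}
 \E(u;t)+\int_\R\big(F(\xi(t))-F(\xi_0)\big)\,dx\le\tau_0\int_\R w(t)\,dx .
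\end{equation}
\end{definition}

For regular solutions $\E(u;t)=\int_0^t\!\int_\R q\dot w$. In that case, given $|\tau|\le f(\xi)$, inequality \eqref{e.edi} is equivalent to the second condition in \eqref{e.law}. The next result, which is in the spirit of \cite{DL,INW}, shows that our theorems are not empty.

\begin{proposition}\label{p.exist}
Under (H1) there exists a weak solution.
\end{proposition}

For every $t$ we have $|w(t)|\le\xi(t)-\xi_0$ a.e., and thus $F(\xi(t))-F(\xi_0)\ge\tau_rw(t)$. It follows that, for a weak solution, $(u,q)$ is $L$-admissible and that for a.e.\ $(t,x)$
\begin{equation}\label{e.three}
 -S\le q\le\tau_0+\tau_p,\qquad q\ge1\ \text{ if }t>T(x),\qquad |w|\le\xi_c\ \text{ if }t<T(x).
\end{equation}
Moreover $T(x)\ge(|x|-L)/c_p$ a.e., by \eqref{e.cone}. No other property of the friction law enters the two theorems below.

\subsection{Supershear propagation}

\begin{theorem}\label{t.super}
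Assume (H1) and (H2) and let $0<c<c_p$.
\begin{itemize}
\item[(i)] If $S<S_*(c)$ there is $C>0$, depending only on $\nu$, $c$ and $S$, such that for $L\ge C\xi_c$ every weak solution satisfies
$$
 T(x)\le\frac{|x|-L}{c}\qquad\text{for a.e.\ $x$ with }|x|\ge L+C\xi_c .
$$
\item[(ii)] Let $0<c_0\le c$ and $S<\min\{\Theta(v,0):c_0\le v\le c\}$. Then, for every $L>0$ and every weak solution,
$$
 \operatorname*{ess\,liminf}_{|x|\to\infty}\frac{|x|}{T(x)}\ge c_0
 \quad\Longrightarrow\quad
 \operatorname*{ess\,liminf}_{|x|\to\infty}\frac{|x|}{T(x)}\ge c .
$$
\end{itemize}
\end{theorem}

By continuity, if $S<S_*(1)$ then (i) applies with some $c>1=c_s$, so that the rupture is supershear. As $S\to0$ the speed $c$ can be taken arbitrarily close to $c_p$.

\subsection{Limiting speeds}

\begin{definition}
A number $c>0$ is a limiting speed of a weak solution if there is a sequence $r_n\to\infty$ such that $T(r_nx)/r_n\to|x|/c$ for a.e.\ $x$.
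\end{definition}

This is the case, in particular, if $|x|/T(x)\to c$ as $|x|\to\infty$. Clearly $c\le c_p$.

\begin{theorem}\label{t.speed}
Assume (H1), let $L>0$, and let $c$ be a limiting speed of a weak solution. Then either $c=c_p$, or else $c_R\le c\le1$ and $S\ge S_B$. In particular, if $S<S_B$ then $c=c_p$.
\end{theorem}

\section{Two positivity properties}

\subsection{The integrated Green function}

\begin{lemma}\label{l.repr}
Let $(u,q)$ be admissible. The function
$$
 (G*q)(t,x)=\int_0^t\!\!\int_\R G(t-t',x-x')\,q(t',x')\,dx'dt'
$$
is continuous, and for every $t>0$
\begin{equation}\label{e.repr}
 \int_0^t(t-t')\,w(t',x)\,dt'=(G*q)(t,x)\qquad\text{for a.e.\ }x .
\end{equation}
\end{lemma}

\begin{proof}
Continuity holds because $G$ is integrable on strips and $q$ is bounded. The boundary values of $N$ from above and from below have opposite residues $\pm ik_R$ at $\zeta_R$. Hence the contributions of the small half-circles around the poles cancel, and Cauchy's formula gives
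$$
 N(\lambda)=\frac1\pi\,\pv\int_0^\infty\frac{2\zeta}{\zeta^2-\lambda^2}\,g(\zeta)\,d\zeta,\qquad\lambda\in i\R .
$$
We substitute $t=\zeta|x|$ in the definition of $\hat G$ and integrate by parts twice, using $\gamma''=\pv g$:
$$
 \hat G(s,\lambda)=\frac1\pi\int_0^\infty\!\gamma(\zeta)\int_\R x^2e^{-s\zeta|x|+s\lambda x}\,dx\,d\zeta
 =\frac1{\pi s^3}\int_0^\infty\!\gamma(\zeta)\,\partial_\zeta^2\Big(\frac{2\zeta}{\zeta^2-\lambda^2}\Big)d\zeta=\frac{N(\lambda)}{s^3}.
$$
By \eqref{e.lamb} the two sides of \eqref{e.repr} have the same transform. Both are continuous in $t$ with values in $L^2(\R)$, so they agree for every $t$.
\end{proof}

\begin{proposition}\label{p.pos}
Under (H2) we have $\gamma(\zeta)>0$ for every $\zeta>\kappa$.
\end{proposition}

\begin{proof}
Since $g>0$ in $(\kappa,1)$, only $\zeta>1$ has to be considered. We will show that the mass $M=\int_\kappa^1g\,d\zeta$, which arrives before the shear wave, outweighs the Rayleigh pole.

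\smallskip\noindent{\bf Step I.} We claim that
\begin{equation}\label{e.pole}
 g(\zeta)\ge\frac{k_R}{\zeta-\zeta_R}\qquad\text{for }\zeta>1,\ \zeta\ne\zeta_R .
\end{equation}
It suffices to prove that $k(\zeta)=(\zeta-\zeta_R)g(\zeta)$ is non-decreasing in $(1,\infty)$. Consider the polynomial
$$
 P(p)=16p^2(p-\kappa^2)(p-1)-(2p-1)^4=16(1-\kappa^2)p^3-(24-16\kappa^2)p^2+8p-1 .
$$
It is negative in $[\kappa^2,1]$, and in $(1,\infty)$ it is a positive multiple of $-R$. Thus $p_R$ is a simple root and the only one in $[\kappa^2,\infty)$. The other roots satisfy $p_1+p_2=2-\nu-p_R<1$. They are either complex conjugate, or real and smaller than $\kappa^2$. In both cases $\Re p_j<\frac12$. Rationalizing \eqref{e.g} we obtain, with $p=\zeta^2$,
$$
 k(\zeta)=\frac{4p(p-1)\sqrt{p-\kappa^2}+(2p-1)^2\sqrt{p-1}}{16(1-\kappa^2)\,(\zeta+\zeta_R)\,(p-p_1)(p-p_2)} .
$$
The logarithmic derivative of the denominator with respect to $p$ is at most $\frac1{2p}+\frac2{p-1/2}$. Those of the two terms in the numerator are
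$$
 \frac1p+\frac1{p-1}+\frac1{2(p-\kappa^2)}\qquad\text{and}\qquad\frac2{p-1/2}+\frac1{2(p-1)} .
$$
Both are at least $\frac1{2p}+\frac2{p-1/2}$, because $\frac1p+\frac1{p-1}\ge\frac2{p-1/2}$. The claim follows.

\smallskip\noindent{\bf Step II.} We claim that
\begin{equation}\label{e.mass}
 M\ge\tfrac\pi2\,k_R .
\end{equation}
Let $Z(p)=(1-p)/R(p)$. On the cut we have $\Im Z(\zeta^2+i0)=\sqrt{1-\zeta^2}\,g(\zeta)$. For $\zeta>1$ we have $Z(\zeta^2)=\sqrt{\zeta^2-1}\,g(\zeta)$, so the residue of $Z$ at $p_R$ is $r=2\zeta_R\sqrt{p_R-1}\,k_R$. At infinity
$$
 -R(p)=\frac p{1-\nu}-1-\frac1{8(1-\nu)^2}+O(p^{-1}),\qquad
 Z(p)=1-\nu+\frac{\frac18-\nu(1-\nu)}{p}+O(p^{-2}).
$$
By Cauchy's formula,
$$
 Z(p)=1-\nu+\frac r{p-p_R}+\frac1\pi\int_{\kappa^2}^1\frac{\Im Z(p'+i0)}{p'-p}\,dp' .
$$
We compare the coefficients of $1/p$. Using $2\zeta\sqrt{1-\zeta^2}\le1$ and {\it (H2)}, we get
$$
 M\ge\int_\kappa^12\zeta\sqrt{1-\zeta^2}\,g(\zeta)\,d\zeta=\pi\big(r+\nu(1-\nu)-\tfrac18\big)\ge\pi r .
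$$
Finally, $R(p_R)=0$ gives $p_R\le(2p_R-1)^2\le4p_R\,\zeta_R\sqrt{p_R-1}$. Hence $r\ge k_R/2$, and \eqref{e.mass} is proved.

\smallskip\noindent{\bf Step III.} Write $d=\zeta_R-1$ and $\zeta=\zeta_R+\theta d$, with $\theta>-1$. By \eqref{e.pole},
$$
 \gamma(\zeta)\ge(\zeta-1)M+k_R\,\pv\int_1^\zeta\frac{\zeta-\zeta'}{\zeta'-\zeta_R}\,d\zeta'
 =d\,\big[(1+\theta)(M-k_R)+k_R\,\theta\log|\theta|\big].
$$
We have $\theta\log|\theta|\ge0$ for $-1<\theta\le0$, and $\theta\log\theta\ge-1/e$ for $\theta>0$. Since $M-k_R\ge(\frac\pi2-1)k_R>k_R/e$, the right-hand side is positive in both cases.
\end{proof}

\subsection{Self-similar profiles}

In this subsection {\it (H2)} is not needed. For $z=v+iy$ in the upper half-plane let $\Lambda(z)=1/N(1/z)$. This function extends continuously to the real points $v\ne0,\pm1$. For $v>0$ its values are
\begin{equation}\label{e.Lambda}
 v^3\Lambda(v)=
 \begin{cases}
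 i\Big(4\sqrt{1-\kappa^2v^2}-\dfrac{(2-v^2)^2}{\sqrt{1-v^2}}\Big)&0<v<1,\\[10pt]
 \dfrac{(2-v^2)^2}{\sqrt{v^2-1}}+4i\sqrt{1-\kappa^2v^2}&1<v<c_p,\\[10pt]
 \dfrac{(2-v^2)^2}{\sqrt{v^2-1}}+4\sqrt{\kappa^2v^2-1}&v\ge c_p .
 \end{cases}
\end{equation}
In particular $\Im\Lambda<0$ in $(c_R,1)$, $\Im\Lambda>0$ in $(1,c_p)$, and $\Lambda>0$ in $[c_p,\infty)$. Moreover $\Lambda$ is positive on the imaginary axis.

Let $Q\in L^\infty(\R)$ have compact support and let $h$ be its Poisson extension to the upper half-plane. Differentiating $h(z)=-\frac1\pi\Im\int Q(v')(z-v')^{-1}dv'$ we find
\begin{equation}\label{e.Phi}
 \Phi_Q(z):=\int_\R\frac{Q(v')}{(z-v')^2}\,dv'=\pi\,(\partial_yh+i\,\partial_vh)(z).
\end{equation}

\begin{definition}
Let $0<c<c_p$. A $c$-profile is an even real function $Q\in L^\infty(\R)$, vanishing for $|v|>c_p$, such that $H=\Phi_Q/\Lambda$ extends continuously to $(c,\infty)$ with real values.
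\end{definition}

The $c$-profiles form a linear space, which increases with $c$. They arise in the following way.

\begin{lemma}\label{l.profile}
Let $(u,q)$ be $0$-admissible, with $q(t,x)=Q(x/t)$ and $Q$ even. If $w=0$ for $|x|>ct$, then $Q$ is a $c$-profile.
\end{lemma}

\begin{proof}
By uniqueness $w(t,x)=tW(x/t)$, with $W\in L^2(\R)$ supported in $[-c,c]$. Then $\hat q(1,\lambda)=\int Q(v)(1-\lambda v)^{-2}dv$ and $\hat w(1,\lambda)=2\int W(v)(1-\lambda v)^{-3}dv$. Taking $\lambda=1/z$ in \eqref{e.lamb} gives
$$
 H(z)=2z\int_{-c}^cW(v)(z-v)^{-3}\,dv
$$
on the imaginary axis, and hence in the whole upper half-plane.
\end{proof}

\begin{proposition}\label{p.liouville}
Let $c_R\le c<c_p$ and let $Q$ be a $c$-profile with $Q\ge0$ a.e.\ in $(-c,c)$. If $c\le1$, assume also that $Q\ge0$ a.e.\ in a neighbourhood of $1$. Then $Q=0$.
\end{proposition}

\begin{proof}
Suppose that $Q\ne0$. Its Poisson extension $h$ is even in $v$, is not constant, and tends to $0$ at infinity. We extend $h$ to $\R$ by taking lower limits. By \eqref{e.Phi}, $h$ is of class $C^1$ up to $(c,\infty)\setminus\{1\}$. On this set $h=Q$ a.e.\ and
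\begin{equation}\label{e.bc}
 \pi\,\partial_yh=H\Re\Lambda,\qquad\pi\,\partial_vh=H\Im\Lambda .
\end{equation}
In particular $h=0$ in $[c_p,\infty)$ and, since $c\ge c_R$,
\begin{equation}\label{e.oblique}
 \partial_yh=\chi\,\partial_vh\quad\text{in }(c,c_p)\setminus\{1\},\qquad\text{where }\chi=\Re\Lambda/\Im\Lambda .
\end{equation}

\noindent{\bf Step I.} We show that $h\ge0$. Otherwise $h$ has a minimum $m<0$ in the closed half-plane, which can be attained only on $\R$. By our assumptions it is not attained in $[0,c)$, at $1$, or in $[c_p,\infty)$. At a minimum point in $(c,c_p)\setminus\{1\}$ we would have $\partial_vh=0$, hence $\partial_yh=0$ by \eqref{e.oblique}, against Hopf's lemma. Therefore $c\ne1$ and the minimum is attained exactly at $\pm c$.

Let $B$ be the upper half-disc with centre $c$ and radius $\rho<c$, where $\rho$ is so small that $[c,c+\rho]$ contains neither $1$ nor $c_p$. There is $m'>m$ such that $h\ge m'$ on the closed arc of $\partial B$ and on $[c-\rho,c)$. By \eqref{e.Lambda} there is $K>0$ with $\chi<K$ in $(c,c+\rho)$. The function
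$$
 \psi(z)=\log\frac{\rho}{|z-c|}+K\big(\pi-\arg(z-c)\big)
$$
is harmonic and non-negative in $B$, and tends to $+\infty$ at $c$. For $\eps>0$, the minimum of $h+\eps\psi$ over $\overline B$ is attained on $\partial B\setminus\{c\}$. If it were attained at some $v\in(c,c+\rho)$, then $\partial_vh=\eps/(v-c)$ there, and so
$$
 0\le\partial_y(h+\eps\psi)=\eps\,\frac{\chi(v)-K}{v-c}<0 .
$$
Hence $h+\eps\psi\ge m'$ in $B$. Letting $\eps\to0$ we contradict $h(c)=m$.

\smallskip\noindent{\bf Step II.} By Step I the point $c_p$ is a minimum point of $h$, and Hopf's lemma gives $\partial_yh(c_p)>0$. By \eqref{e.bc} we have $H(c_p)>0$, and then $\partial_vh>0$ in a left neighbourhood of $c_p$. Since $h(c_p)=0$, it follows that $h<0$ there, which contradicts Step I.
\end{proof}

The next lemma describes, in our notation, the traction of Burridge's crack \cite{Burridge}.

\begin{lemma}\label{l.burridge}
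There is a continuous $c_R$-profile $Q_B$ such that $Q_B\le1$ in $\R$ and $Q_B(1)=-S_B$.
\end{lemma}

\begin{proof}
Let $H(z)=z(z^2-c_R^2)^{-3/2}$, with the branch which is holomorphic outside $[-c_R,c_R]$ and positive in $(c_R,\infty)$. The product $\Lambda H$ is $O(|z|^{-2})$ at infinity and bounded near $0$. Since $\Lambda$ vanishes at $\pm c_R$, it is unbounded only at $\pm c_R$ and $\pm1$, where it has inverse square root singularities. Therefore
$$
 h(z)=\Im\int_\infty^z\Lambda H\,dz'
$$
is bounded, harmonic, even in $v$, and continuous up to $\R$. Its trace $Q$ vanishes for $|v|\ge c_p$, and $\Phi_Q=\pi\Lambda H$ by \eqref{e.Phi}. Thus $Q$ is a $c_R$-profile.

We have $Q'=\Im(\Lambda H)$. In $(0,c_R)$ both factors are imaginary, so $Q$ is constant there. By \eqref{e.Lambda}, $Q$ decreases in $(c_R,1)$, increases to $0$ in $(1,c_p)$, and $Q(1)=-J^+$. Finally, as $H(iy)=-y(y^2+c_R^2)^{-3/2}$,
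$$
 Q(0)=-\int_0^\infty\Lambda(iy)H(iy)\,dy=J^->0 .
$$
The function $Q_B=Q/J^-$ has the required properties.
\end{proof}

\section{Proofs of the main results}

\subsection{Existence}

\begin{proof}[Proof of Proposition \ref{p.exist}]
{\bf Step I.} Let $\Pi_r$ be the projection onto $[-r,r]$. For $\eps\in(0,1)$ we first solve \eqref{e.lin} with the regularized law
\begin{equation}\label{e.reg}
 \tau=\Pi_{f(\xi)}(\tau_0+\dot w/\eps)+\eps\dot w,\qquad\xi(t)=\xi_0+\int_0^t|\dot w|\,dt' .
\end{equation}
Let $X$ be the space of functions supported in $\{|x|\le L+c_pt\}$ for which $\|V\|_X^2=\iint e^{-2st}V^2\,dx\,dt$ is finite, where $s>\mathrm{Lip}(f)/\eps$. Set $d=\eps+1/\eps$.

For $\ell\in X$, problem \eqref{e.lin} with $q=\ell-d\dot w$ is a linear wave equation with boundary damping. By the standard theory it has a unique solution with $\dot w\in L^2_{loc}$. This solution propagates with speed at most $c_p$ and satisfies $\frac d{dt}\E+d\int\dot w^2=\int\ell\dot w$. Hence \eqref{e.cone} holds and $\|\dot w\|_X\le\|\ell\|_X/d$.

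Now \eqref{e.reg} means that $q=\ell[\dot w]-d\dot w$, where
$$
 \ell[V]=(I-\Pi_{f(\xi[V])})(\tau_0+V/\eps),\qquad\xi[V](t)=\xi_0+\int_0^t|V|\,dt' .
$$
Since $\tau_0<\tau_p$, the map $\ell[\cdot]$ sends $X$ into itself. Its Lipschitz constant is at most $1/\eps+\mathrm{Lip}(f)/s<d$. The contraction principle gives a solution $(u^\eps,\tau^\eps,\xi^\eps)$.

\smallskip\noindent{\bf Step II.} If $|\dot w^\eps|\ge2\tau_p\eps$, the projection in \eqref{e.reg} equals $f(\xi^\eps)\operatorname{sign}\dot w^\eps$. Hence, in every case, $\tau^\eps\dot w^\eps\ge f(\xi^\eps)|\dot w^\eps|+\eps|\dot w^\eps|^2-4\tau_p^2\eps$. The energy identity then gives
$$
 \E(u^\eps;t)+\int_\R\big(F(\xi^\eps(t))-F(\xi_0)\big)dx+\eps\int_0^t\!\!\int_\R|\dot w^\eps|^2\le\tau_0\int_\R w^\eps(t)\,dx+C\eps\,t(L+t).
$$
By \eqref{e.trace} the left-hand side is bounded, locally uniformly in $t$. In particular $\eps\dot w^\eps\to0$ in $L^2_{loc}$. As in Remark \ref{r.comp}, a subsequence converges to a pair $(u,\tau)$ satisfying \eqref{e.lin} and \eqref{e.cone}.

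We may assume that $w^\eps(t,x)\to w(t,x)$ for every rational $t$ and a.e.\ $x$. Then $\xi\le\liminf\xi^\eps$ for every $t$ and a.e.\ $x$. By monotonicity, $\limsup f(\xi^\eps)\le f(\xi)$ and $F(\xi)\le\liminf F(\xi^\eps)$. Fatou's lemma yields $|\tau|\le f(\xi)$ and \eqref{e.edi}.
\end{proof}

\subsection{Proof of Theorem \ref{t.super}}

We use barriers $|x|=L+t\,v(t)$ whose speed varies slowly with $\log t$.

\begin{lemma}\label{l.barrier}
Assume (H1) and (H2). Let $\Gamma\subset[0,c_p)\times[0,c_p]$ be compact, with $S<\min_\Gamma\Theta$. There are $\eps\in(0,1)$ and $\eta>0$, depending only on $\nu$, $S$ and $\Gamma$, with the following property. Let $t_0\ge\xi_c/\eta$ and let $v:(0,\infty)\to[0,c_p)$ be non-decreasing, with
$$
 |v(t)-v(t')|\le\eps\,|\log(t/t')|\ \text{ for }t,t'>0,\qquad\big(v(t),\min\{2L/t,c_p\}\big)\in\Gamma\ \text{ for }t\ge t_0 .
$$
If a weak solution satisfies
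\begin{equation}\label{e.P}
 T(x)\le t\quad\text{for a.e.\ $x$ with }\ \eps t_0<|x|<L+t\,v(t)
\end{equation}
for every $t\in[\eps t_0,t_0]$, then it satisfies \eqref{e.P} for every $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $2\eta=\min_\Gamma(I^+-SI^-)>0$. Choose $\eps$ so that $(1+S)\iint_EG\le\eta$ for every $E\subset(0,1)\times\R$ of measure at most $(4+2c_p)\eps$.

Let $t_*\ge t_0$ be the supremum of the times $t$ such that \eqref{e.P} holds throughout $[\eps t_0,t]$, and assume that it is finite. Since $v$ is continuous, \eqref{e.P} holds at $t_*$. We set
$$
 v_*=v(t_*),\qquad b=2L/t_*,\qquad q_*(t,x)=q(t_*t,\,L+t_*x)\quad\text{for }0<t<1 .
$$
By \eqref{e.cone} and \eqref{e.three} we have $q_*=0$ outside $D(c_p,b)$ and $q_*\ge-S$ inside. Moreover
$$
 0\le t\,\big(v_*-v(t_*t)\big)\le\eps\,t\log(1/t)\le\eps .
$$
Hence, by \eqref{e.P} and \eqref{e.three}, $q_*\ge1$ a.e.\ in $D(v_*,b)$, except possibly in three sets: the strip $t\le\eps$, the strip $|x+b/2|\le\eps$, and the points at horizontal distance at most $\eps$ from the lateral sides. Their union meets the support of $G(1-t,v_*-x)$ in a set of measure at most $(2c_p+4)\eps$. Since $G$ is non-negative and homogeneous of degree one, at the point $x_*=L+t_*v_*$ we get
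$$
 (G*q)(t_*,x_*)\ge t_*^3\,\big(I^+(v_*,b)-S\,I^-(v_*,b)-\eta\big)\ge\eta\,t_*^3\ge\xi_c\,t_*^2 .
$$
The same bound holds at $-x_*$, because $G$ and the lower bounds on $q$ are even in $x$. By continuity, $(G*q)(t_*,\cdot)>\frac12\xi_ct_*^2$ in a neighbourhood $U$ of $\{\pm x_*\}$.

On the other hand, for a.e.\ $x$ with $T(x)>t_*$ we have $|w(t,x)|\le\xi_c$ for a.e.\ $t<t_*$. For such $x$, \eqref{e.repr} gives $(G*q)(t_*,x)\le\frac12\xi_ct_*^2$. Therefore $T\le t_*$ a.e.\ in $U$. It follows that \eqref{e.P} holds for all $t$ slightly larger than $t_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.super}]
(i) We apply Lemma \ref{l.barrier} with $\Gamma=\Gamma_c$ and
$$
 t_0=\xi_c/\eta,\qquad v(t)=\min\{c,\ \eps\log^+(t/t_0)\},\qquad t_1=t_0e^{c/\eps}.
$$
Let $C=c_pe^{c/\eps}/\eta$, so that $L\ge C\xi_c$ reads $L\ge c_pt_1$. For $t\le t_1$ we have $2L/t\ge c_p$, while for $t\ge t_1$ we have $v(t)=c$. Thus the path stays in $\Gamma_c$. For $t\le t_0$ condition \eqref{e.P} holds because $v(t)=0$ and $T=0$ in $(-L,L)$. Consequently, for every $t\ge t_1$ we have $T(x)\le t$ for a.e.\ $x$ with $L\le|x|<L+ct$. Letting $t$ run through the rationals we obtain the thesis.

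(ii) By continuity there are $c_1\in(0,c_0)$ and $b_1\in(0,c_p)$ such that $S<\min_\Gamma\Theta$ for $\Gamma=[c_1,c]\times[0,b_1]$. Take
$$
 v(t)=\min\{c,\ c_1+\eps\log^+(t/t_0)\}
$$
and fix $c_2\in(c_1,c_0)$. We choose $t_0\ge\max\{\xi_c/\eta,\,2L/b_1\}$ so large that $L\le(c_2-c_1)\eps t_0$ and that $T(x)\le|x|/c_2$ for a.e.\ $|x|>\eps t_0$. Then \eqref{e.P} holds in $[\eps t_0,t_0]$, and hence for all later times. Since $v(t)=c$ for large $t$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{t.speed}}

\begin{proof}
Let $c<c_p$ be a limiting speed.

\smallskip\noindent{\bf Step I.} Consider the rescaled functions
$$
 u_n(t,x,y)=r_n^{-1}u(r_nt,r_nx,r_ny),\qquad q_n(t,x)=q(r_nt,r_nx),\qquad T_n(x)=T(r_nx)/r_n .
$$
The pairs $(u_n,q_n)$ are $(L/r_n)$-admissible. By \eqref{e.three} we have $q_n\ge-S+(1+S)1_{\{t>T_n(x)\}}$, and $|w_n|\le\xi_c/r_n$ where $t<T_n(x)$. By Remark \ref{r.comp} a subsequence converges to a $0$-admissible pair, denoted again by $(u,q)$, such that
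\begin{equation}\label{e.limit}
 -S\le q\le\tau_0+\tau_p,\qquad q\ge1\ \text{ for }|x|<ct,\qquad w=0\ \text{ for }|x|>ct .
\end{equation}

\smallskip\noindent{\bf Step II.} We show that $c\ge c_R$. Otherwise, let $u_c$ be the self-similar crack \eqref{e.kostrov}. Let $\varrho_\eps$ be a mollifier supported in $(\eps,2\eps)$ and set $\phi(t)=\int\varrho_\eps(t')\,u_c(t+t')\,dt'$. The function $\phi$ is smooth in time with values in $\U$. It solves the equation in \eqref{e.lin} with a load equal to $1$ for $|x|<c(t+\eps)$. We test this equation, and its time derivative, with $u(t)$. Since $w(t)$ is supported in $[-ct,ct]$, we get
$$
 \langle\ddot\phi,u\rangle+a(\phi,u)=\int_\R w\,dx,\qquad\langle\partial_t^3\phi,u\rangle+a(\dot\phi,u)=0 .
$$
The equation for $u$ and the second identity give
$$
 \tfrac d{dt}\langle\dot u,\dot\phi\rangle=\langle\dot u,\ddot\phi\rangle-a(u,\dot\phi)+\int_\R q\,\dot\phi_1\,dx=\tfrac d{dt}\langle u,\ddot\phi\rangle+\int_\R q\,\dot\phi_1\,dx .
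$$
We integrate in time, use the first identity, and let $\eps\to0$. The trace of $\dot\phi_1$ converges in $L^1((0,t)\times\R)$ to $\dot w_c$, which is non-negative and vanishes for $|x|>ct$. Hence, at every time $t$,
$$
 \langle\dot u,\dot u_c\rangle+a(u,u_c)=\int_\R w\,dx+\int_0^t\!\!\int_\R q\,\dot w_c\ge\int_\R w\,dx+\int_\R w_c\,dx\ge\E(u;t)+\E(u_c;t).
$$
This means that $\E(u-u_c;t)\le0$. Thus $u=u_c$ and $q=q_c$, which is impossible because $q_c$ is unbounded.

\smallskip\noindent{\bf Step III.} Let $\mathcal K$ be the set of the loads $q$ of all the $0$-admissible pairs satisfying \eqref{e.limit}. It is non-empty by Step I, convex because the energy is convex, and weakly* compact in $L^\infty$ by Remark \ref{r.comp}. The dilations $q\mapsto q(rt,rx)$ and the reflection $q\mapsto q(t,-x)$ are linear and weakly* continuous, commute with each other, and map $\mathcal K$ into itself. By the Markov--Kakutani theorem they have a common fixed point $q(t,x)=Q(x/t)$, with $Q$ even. By Lemma \ref{l.profile} and \eqref{e.limit}, $Q$ is a $c$-profile with
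$$
 Q\ge-S\ \text{ in }\R,\qquad Q\ge1\ \text{ in }(-c,c).
$$
If $c>1$, this contradicts Proposition \ref{p.liouville}. Hence $c_R\le c\le1$.

Assume finally that $S<S_B$. By Lemma \ref{l.burridge}, the $c$-profile $Q-Q_B$ is non-negative in $(-c,c)$ and strictly positive in a neighbourhood of $1$. This contradicts Proposition \ref{p.liouville} again. Therefore $S\ge S_B$.
\end{proof}

\end{document}
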